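\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\def\NN{{\mathbf N}}
\def\AAA{{\mathbf A}}
\def\cO{\mathcal{O}}
\def\fra{\mathfrak{a}}
\def\frm{\mathfrak{m}}
\def\frn{\mathfrak{n}}
\def\frq{\mathfrak{q}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cont}{Cont}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\dv}{div}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\title{Log canonical thresholds and jets in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Musta\c{t}\v{a}'s log canonical threshold formula for jets in several variables. On a smooth $n$-fold in any characteristic, we show that the log canonical threshold is the asymptotic order of the Jacobian determinant with respect to the ideal of $n$-variable jets. Every strict lower bound for the threshold is therefore certified by a polynomial identity. The dimensions of these jet schemes behave differently. We compute their growth for monomial ideals and, in characteristic zero, for all ideals on surfaces. For jets in three variables it can be irrational. Already for jets in two variables, we find contact loci whose asymptotic codimension is irrational.
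\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be an algebraically closed field, $X$ a smooth variety of dimension $n$ over $k$, and $x\in X$ a closed point. Let $Y$ be the subscheme defined by a nonzero ideal $\fra$ that vanishes at $x$. For a divisor $E$ over $X$, we write $A(E)=1+\ord_E(K_{-/X})$ for its log discrepancy. The log canonical threshold is
$$\lct_x(\fra)=\inf_E\frac{A(E)}{\ord_E(\fra)},$$
where $E$ runs over the divisors whose center contains $x$. It can be read off from the jet schemes $Y_m\subset X_m$.

\begin{theorem}[\cite{Mus1}, \cite{ELM}, {\cite[Theorem B and Proposition 3.8]{Zhu}}]\label{old}
We have
$$\lct_x(\fra)=\inf_{m\geq 0}\frac{\codim_x(Y_m,X_m)}{m+1},$$
where $\codim_x$ is the least codimension of a component of $Y_m$ whose image in $X$ contains $x$.
\end{theorem}

This is due to Musta\c{t}\v{a} in characteristic zero. Ein, Lazarsfeld and Musta\c{t}\v{a} derived it from a description of all contact loci on a log resolution, which shows that their codimensions are governed by linear forms with integer coefficients. Zhu proved the formula in every characteristic, without resolution of singularities.

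In \cite[\S5]{Mus2}, Musta\c{t}\v{a} considered jets in more than one variable and asked what their asymptotic behavior says about the singularities. This is the subject of the present paper. We find that the scheme structure of these jets recovers the log canonical threshold exactly, while their dimensions give invariants of a different kind.

We begin with the scheme structure. Let $\cO=\cO_{X,x}$, with maximal ideal $\frm$ and regular parameters $x_1,\dots,x_n$. For $e\geq1$, consider the polynomial ring
$$P_e=\cO[z_{i,\alpha}\mid 1\leq i\leq n,\ \alpha\in\NN^n,\ 1\leq|\alpha|\leq e].$$
There is a unique $k$-algebra homomorphism
$$\cO\to P_e[s_1,\dots,s_n]/(s)^{e+1},\qquad x_i\mapsto x_i+\sum_\alpha z_{i,\alpha}s^\alpha,$$
that reduces to the inclusion modulo $(s)$. Let $I_e\subset P_e$ be generated by the coefficients of the images of the elements of $\fra$. This is the ideal of the $n$-variable $e$-jets of $Y$. Let $\Jac\in P_e$ be the determinant of the matrix $(z_{i,\alpha})_{|\alpha|=1}$. A map into $Y$ has zero Jacobian, and the next theorem makes this quantitative.

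\begin{theoremalpha}\label{dual}
In any characteristic, the numbers
$$c_e=\sup\{l/m\mid m\geq 1,\ \Jac^m\in I_e^{\,l}\}$$
are rational and nondecreasing in $e$, and
$$c_e\leq\lct_x(\fra)\leq c_e+\frac{n}{e+1}.$$
In particular, $\lct_x(\fra)>c$ if and only if $\Jac^m\in I_e^{\,l}$ for some $e,m\geq 1$ and some $l>cm$.
\end{theoremalpha}

Each term in Theorem \ref{old} is an upper bound for the threshold, whereas each term in Theorem \ref{dual} is a lower bound. The last assertion is an ideal membership test, as is Fedder's criterion for $F$-purity \cite{Fed}, but it gives the log canonical threshold itself for every prime. The order $n/e$ of the error is optimal (Remark \ref{sharp}).

We turn to dimensions. Fix $r\geq1$ and put $R=k[[s_1,\dots,s_r]]$, with maximal ideal $\frn$ and order valuation $\ord$. An \emph{$r$-arc} at $x$ is a local $k$-algebra homomorphism $\Phi\colon\cO\to R$. We identify it with the point $(\Phi(x_i))_i$ of $R^n$. Let $\gamma_r(N)$ be the codimension in $R^n$ of the set of $r$-arcs with $\Phi(\fra)\subset\frn^N$. Define
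$$\mu_r(\fra)=\inf\{w_1^r+\dots+w_n^r\mid w(\fra)\geq1\},$$
where $w$ runs over the monomial valuations with positive real weights $w_i$ in all regular systems of parameters of $\widehat\cO$.

\begin{theoremalpha}\label{growth}
In any characteristic,
$$n^{1-r}\lct_x(\fra)^r\leq\liminf_{N\to\infty}\frac{r!\,\gamma_r(N)}{N^r}\leq\limsup_{N\to\infty}\frac{r!\,\gamma_r(N)}{N^r}\leq\mu_r(\fra).$$
The limit exists and equals $\mu_r(\fra)$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\fra$ is a monomial ideal;
\item[(b)] $\lct_x(\fra)=n/\ord_x(\fra)$;
\item[(c)] $n=2$ and $k$ has characteristic zero.
\end{enumerate}
In case {\rm(c)}, the limit is rational for $r=2$. For $r=3$ and $\fra=(x_1x_2^2)$, it equals $(9-4\sqrt2)/49$.
\end{theoremalpha}

For $r=2$, this suggests that the description of contact loci in \cite{ELM} might persist, with rational quadratic forms in place of linear forms. Our last result shows that it does not. We write $\|d\|$ for the Euclidean norm of a vector $d$.

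\begin{theoremalpha}\label{round}
Assume that $k$ has characteristic zero, and let
$$f=x_1\cdots x_m-x_{m+1}\cdots x_{2m}.$$
Let $d=(d_1,\dots,d_{2m})$ be a vector of positive integers with
$$\sigma:=d_1+\dots+d_m=d_{m+1}+\dots+d_{2m}\quad\text{and}\quad\max_i d_i\leq\|d\|/7.$$
For every integer $\delta\geq1$, the set of $2$-arcs on $\AAA^{2m}$ with $\ord\Phi(x_i)=d_i$ for all $i$ and $\ord\Phi(f)\geq\sigma+\delta$ has codimension
$$\tfrac12\bigl(\|d\|+\delta\bigr)^2+O\bigl(\|d\|+\delta\bigr),$$
where the implied constant depends only on $m$.
\end{theoremalpha}

For example, if $m=25$ and $d_i=\delta=N$, the codimension is asymptotic to $(51+10\sqrt2)N^2/2$.

We leave two natural questions unanswered. Theorem \ref{round} prescribes exact orders, so it does not decide whether the growth rate in Theorem \ref{growth} is always rational for $r=2$ and $n\geq3$. Also, Theorem \ref{dual} does not show that the infimum in Theorem \ref{old} is attained in characteristic $p$. That follows from log resolutions; see \cite{PS} for recent announcements on resolution in positive characteristic, none of which we use.

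Section 1 collects the facts we need. In Section 2 we relate Jacobians to divisorial valuations and prove Theorem \ref{dual}. Theorems \ref{growth} and \ref{round} are proved in Sections 3 and 4.

\section{Preliminaries on jets and log canonical thresholds}

A \emph{cylinder} in $R^n$ is the inverse image of a constructible subset of some $(R/\frn^N)^n$, and its codimension is the codimension of that subset. A change of parameters in $\widehat\cO$ induces automorphisms of the spaces $(\frn/\frn^N)^n$. The codimension of a cylinder of $r$-arcs is therefore independent of the parameters. We put
$$\ell(j)=\dim_kR/\frn^j=\binom{j+r-1}{r}\geq\frac{j^r}{r!}.$$

For a valuation $\nu=q\cdot\ord_E$ we write $A(\nu)=qA(E)$. By \cite[Theorem A]{Zhu}, every divisor $E$ over $X$ is the valuation of an irreducible closed cylinder of codimension $A(E)$ in the usual arc space.

We use the following form of Rees's valuation theorem \cite[Chapter 10]{HS}.

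\begin{theorem}\label{rees}
Let $I$ be a nonzero proper ideal in a Noetherian domain $P$. There are finitely many discrete valuations $v_i$ of the fraction field of $P$, nonnegative on $P$ and positive on $I$, such that for every nonzero $g\in P$,
$$\sup\{l/m\mid g^m\in I^l\}=\min_i v_i(g)/v_i(I).$$
\end{theorem}

In characteristic zero we also use the following standard facts (see \cite{Kol}, \cite{KM} and \cite{Mus1}).
\begin{itemize}
\item The log canonical threshold is lower semicontinuous in families. In particular, the threshold of an ideal at the origin is at least that of an ideal generated by initial forms of its elements, for any positive weights.
\item The threshold of a sum of ideals in disjoint sets of variables is the sum of their thresholds.
\item Log discrepancies of valuations are preserved by crepant pullback along a generically finite map.
\item Inversion of adjunction holds on smooth varieties.
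\end{itemize}

The next lemma is a known form of inversion of adjunction. We include a proof by jets, along the lines of \cite[\S4]{Zhu}.

\begin{lemma}\label{divisors}
Let $f_1,\dots,f_J$ be regular functions on $X$ that vanish at $x$. If $\lct_x(f_1,\dots,f_J)\geq J$, then $(X,\sum_j\dv f_j)$ is log canonical at $x$.
\end{lemma}

\begin{proof}
The threshold is at most the number of generators, so no $f_j$ is zero. Let $E$ be a divisor whose center contains $x$. Put $N_j=\ord_E(f_j)$, and choose a positive integer $N\geq\max_jN_j$.

The cylinder of $E$ maps into an irreducible component $T$ of the locus in $X_{N-1}$ where $\ord f_j\geq N_j$ for all $j$. Thus $\codim T\leq A(E)$. Since $T$ is closed and stable under rescaling of the parameter, it contains the constant jets at all points of the center of $E$, and in particular the one at $x$.

Imposing $\ord f_j\geq N$ for all $j$ takes $\sum_j(N-N_j)$ further equations, which this constant jet satisfies. Theorem \ref{old} gives
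$$JN\leq A(E)+\sum_j(N-N_j),$$
that is, $A(E)\geq\sum_jN_j$.
\end{proof}

\section{Jacobians and divisorial valuations}

The next lemma is used for both Theorem \ref{dual} and Theorem \ref{growth}. Its proof follows the blow-up argument of \cite[Lemma 3.4]{Zhu} and \cite[Lemma 2.45]{KM}, with the order of a Jacobian as the decreasing quantity. The interpretation of log discrepancies as norms of volume forms is developed by Temkin in \cite{Tem}. Testing a volume form on maps from a polydisc is the idea behind the Kobayashi--Eisenman volume.

\begin{lemma}\label{jacobian}
Let $W$ be a discrete valuation ring containing $k$, with uniformizer $t$. Let $D_1,\dots,D_n$ be $k$-derivations of $W$ with $D_j(t)\in tW$. Let $\varphi\colon\cO\to W$ be a $k$-algebra homomorphism such that $\varphi^{-1}(tW)\neq0$ and
$$\Delta:=\det\bigl(D_j\varphi(x_i)\bigr)\neq0.$$
Then $\nu=\ord_t\circ\varphi$ is a divisorial valuation whose center contains $x$, and $\ord_t\Delta\geq A(\nu)$. In particular,
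$$\ord_t\Delta\geq\lct_x(\fra)\cdot\nu(\fra).$$
\end{lemma}

\begin{proof}
Suppose that $\varphi$ has a nonzero kernel. The fraction field of its image then has transcendence degree less than $n$ over the perfect field $k$. The $dx_i$ are linearly dependent over this field, which forces $\Delta=0$. Hence $\varphi$ is injective, and $\nu$ is a nontrivial valuation of $k(X)$, nonnegative on $\cO$.

Let $X'\to X$ be a birational morphism from a smooth variety on which $\nu$ has a center $\xi$. Let $y_1,\dots,y_n$ be \'etale coordinates near $\xi$. The map $\varphi$ extends to a local homomorphism $\cO_{X',\xi}\to W$, so $\Delta'=\det(D_j\varphi(y_i))$ lies in $W$. By the chain rule,
\begin{equation}\label{chain}
\ord_t\Delta=\nu(K_{X'/X})+\ord_t\Delta'.
\end{equation}

If $\xi$ has codimension at least two, shrink $X'$ so that the closure of $\xi$ is smooth, and blow it up. This increases the integer $\nu(K_{X'/X})$, which is bounded by (\ref{chain}). After finitely many steps, $\xi$ is the generic point of a divisor $E$, and $\nu=q\cdot\ord_E$.

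We may now take $y_1$ to be an equation of $E$. Then $\varphi(y_1)\in t^qW$, and each $D_j$ preserves this ideal. Therefore $\ord_t\Delta'\geq q$, and (\ref{chain}) gives $\ord_t\Delta\geq qA(E)$.
\end{proof}

\begin{lemma}\label{converse}
Let $E$ be a divisor over $X$ whose center contains $x$, with valuation ring $V$. For every $e\geq 1$ there is an $\cO$-algebra homomorphism $P_e\to V$ under which $\Jac$ has order $A(E)$ and $I_e$ has order at least $\ord_E(\fra)$.
\end{lemma}

\begin{proof}
Choose \'etale coordinates $y_1,\dots,y_n$ on a smooth model near the generic point of $E$, with $E=\{y_1=0\}$. The identity of $V$ lifts uniquely to a $k$-algebra homomorphism $V\to V[s]/(s)^{e+1}$ with
$$y_1\mapsto y_1(1+s_1),\qquad y_i\mapsto y_i+s_i\quad(i\geq2).$$
Its restriction to $\cO$ corresponds to a homomorphism $P_e\to V$. A multiple of $y_1^N$ is sent to a polynomial all of whose coefficients are multiples of $y_1^N$. This gives the assertion on $I_e$. The image of $\Jac$ is $y_1\det(\partial x_i/\partial y_j)$, which has order $A(E)$.
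\end{proof}

\begin{proof}[Proof of Theorem \ref{dual}]
The numbers $c_e$ are rational by Theorem \ref{rees}. They are nondecreasing because $I_e\subset I_{e+1}$.

If $\Jac^m\in I_e^{\,l}$, then Lemma \ref{converse} gives $mA(E)\geq l\ord_E(\fra)$ for every $E$ whose center contains $x$. Hence $c_e\leq\lct_x(\fra)$.

For the other inequality, Theorem \ref{rees} provides a discrete valuation ring $V\supset P_e$, with normalized valuation $v$, such that
$$N:=v(I_e)>0\quad\text{and}\quad v(\Jac)=c_eN.$$
Adjoin an $(e+1)$-st root $t$ of a uniformizer of $V$. This gives a discrete valuation ring $V'$ with uniformizer $t$. The inclusion $\cO\subset V'$ lifts uniquely to
$$\varphi_0\colon\cO\to V'[[s_1,\dots,s_n]],\qquad\varphi_0(x_i)=x_i+\sum_{1\leq|\alpha|\leq e}z_{i,\alpha}s^\alpha.$$
Let $\varphi$ be $\varphi_0$ followed by the substitution $s_j\mapsto t^Ns_j$.

Let $g\in\fra$. The coefficients of $\varphi_0(g)$ in degrees at most $e$ lie in $I_e$, so they are divisible by $t^{(e+1)N}$. The other coefficients become divisible by $t^{(e+1)N}$ after the substitution. Thus $\ord_t\varphi(\fra)\geq(e+1)N$.

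The constant term of $\Delta=\det(\partial\varphi(x_i)/\partial s_j)$ is $t^{nN}\Jac$. Hence $\Delta\neq0$ and
$$\ord_t\Delta\leq nN+(e+1)c_eN.$$
Apply Lemma \ref{jacobian} to $W=V'[[s]]_{(t)}$ and $D_j=\partial/\partial s_j$. We obtain
$$(e+1)N\lct_x(\fra)\leq nN+(e+1)c_eN,$$
which is the required inequality.
\end{proof}

\begin{remark}\label{sharp}
Let $\fra=(x_1^d,\dots,x_n^d)$, where $d\geq2$ is invertible in $k$, so that $\lct_x(\fra)=n/d$. The expansions of $t^e(1+s_i/t)^{1/d}$ modulo $(s)^{e+1}$ have coefficients in $k[[t]]$. Taking them as the images of the $x_i$ defines a homomorphism $P_e\to k[[t]]$. Under it, $I_e$ has order $de-1$ and $\Jac$ has order $n(e-1)$. Therefore
$$\lct_x(\fra)-c_e\geq\frac{n(d-1)}{d(de-1)}.$$
The error in Theorem \ref{dual} thus has the right order, and the sequence $c_e$ need not stabilize.
\end{remark}

\section{The dimension of jet schemes in several variables}

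We bound the codimension of a cylinder of $r$-arcs by using its tangent space. Let $C$ be an irreducible component of the set of $r$-arcs with $\Phi(\fra)\subset\frn^N$. It is the inverse image of a subvariety $C_N\subset(R/\frn^N)^n$. Let $\kappa$ be the field obtained from $k(C_N)$ by adjoining one indeterminate for each coefficient of degree at least $N$. The generic point of $C$ gives a homomorphism $\Phi\colon\cO\to\kappa[[s]]$. Put $\nu=\ord\circ\Phi$, so that $\nu(\fra)\geq N$.

Each $k$-derivation $D$ of $\kappa$ acts coefficientwise on $\kappa[[s]]$. Let $T\subset\kappa[[s]]^n$ be the $\kappa$-vector space of all vectors $(D\Phi(x_i))_i$. Since $k$ is perfect, $C_N$ is generically smooth, and $T$ is the inverse image of its tangent space at the generic point. Let $T_j\subset\kappa[s]_j^n$ consist of the degree $j$ parts of the elements of $T$ of order at least $j$. Then
\begin{equation}\label{tangent}
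\codim C=\codim_\kappa T=\sum_{j\geq0}\codim\bigl(T_j,\kappa[s]_j^n\bigr).
\end{equation}

Let $W$ be the valuation ring of $\ord$ in the fraction field of $\kappa[[s]]$. It has uniformizer $s_1$. The derivations $D$ do not decrease the order, so they preserve $W$, and they kill $s_1$. As $T$ contains all vectors of order at least $N$, Lemma \ref{jacobian} applies. It shows that $\nu$ is divisorial and that
\begin{equation}\label{det}
\ord\det(\xi_1,\dots,\xi_n)\geq A(\nu)\quad\text{for all }\xi_1,\dots,\xi_n\in T.
\end{equation}

\begin{lemma}\label{lower}
We have $r!\codim C\geq n^{1-r}A(\nu)^r$.
\end{lemma}

\begin{proof}
Let $\Lambda\subset W^n$ be the lattice generated by $T$, and let $s_1^{\rho_1},\dots,s_1^{\rho_n}$ be its elementary divisors. It has a basis contained in $T$, so $\sum_i\rho_i\geq A(\nu)$ by (\ref{det}).

The image of $s_1^{-j}\Lambda\cap W^n$ in $(W/s_1W)^n$ is a subspace of dimension $h_j=\#\{i\mid\rho_i\leq j\}$. Some projection onto $h_j$ of the coordinates is injective on this subspace, and hence on $T_j$. It follows that $\dim T_j\leq h_j\dim\kappa[s]_j$. By (\ref{tangent}) and convexity,
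$$\codim C\geq\sum_i\ell(\rho_i)\geq\frac{1}{r!}\sum_i\rho_i^r\geq\frac{n^{1-r}A(\nu)^r}{r!}.\qedhere$$
\end{proof}

\begin{lemma}\label{surface}
If $n=2$ and $k$ has characteristic zero, then $r!\codim C\geq N^r\mu_r(\fra)$.
\end{lemma}

\begin{proof}
The valuation $\nu$ is bounded by $A(\nu)$ on $\frm\setminus\frm^2$. Choose the parameters so that $x_2$ maximizes $\nu$ on this set. Put $w_i=\nu(x_i)$, so that $w_1\leq w_2$, and write $A(\nu)=w_1+w_2+\delta$ with $\delta\geq0$.

We first bound the codimension. Let $D_0=\sum_is_i\,\partial/\partial s_i$ and $\eta=(D_0\Phi(x_1),D_0\Phi(x_2))$. The derivation $D_0$ preserves $W$ and satisfies $D_0(s_1)=s_1$. By Lemma \ref{jacobian}, $\ord\det(\eta,\xi)\geq A(\nu)$ for every $\xi\in T$.

Let $(\bar\eta_1,\bar\eta_2)$ be the degree $w_1$ part of $\eta$. We have $\bar\eta_1\neq0$ because the characteristic is zero. For $j<w_2+\delta$, every $(\xi_1,\xi_2)\in T_j$ satisfies $\bar\eta_1\xi_2=\bar\eta_2\xi_1$, and so is determined by $\xi_1$. For $j<w_1$ we have $T_j=0$. Thus (\ref{tangent}) gives
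\begin{equation}\label{surfbound}
r!\codim C\geq r!\bigl(\ell(w_1)+\ell(w_2+\delta)\bigr)\geq w_1^r+(w_2+\delta)^r.
\end{equation}

It remains to find a monomial valuation $w'\geq\nu$ for which $(w_1')^r+(w_2')^r$ is at most the right side of (\ref{surfbound}). Write $(w_1,w_2)=q(a,b)$ with $a$ and $b$ coprime. Let $X'\to X$ be the blow-up with weights $(a,b)$, and let $F$ be its exceptional curve. If the center of $\nu$ on $X'$ is $F$, then $\nu$ is monomial, and we take $w'=\nu$.

Otherwise the center is a smooth point $y\in X'$ on $F$, at which $x_2^a/x_1^b$ takes a value $\theta\in k^*$. If $a=1$, then $x_2-\theta x_1^b$ contradicts the choice of $x_2$. Hence $2\leq a<b$. We have $\nu(F)=q$, and $\delta$ is the log discrepancy of $\nu$ with respect to $(X',F)$.

Let $g\in\cO$ be nonzero, of weighted order $h$, and let $G$ be the strict transform of $\dv g$. The intersection number $(G\cdot F)_y$ is the multiplicity of $x_2^a-\theta x_1^b$ in the initial form of $g$, so it is at most $h/ab$. Inversion of adjunction gives $\nu(G)\leq\delta\,(G\cdot F)_y$. Therefore
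$$\nu(g)\leq h\Bigl(q+\frac{\delta}{ab}\Bigr)=w'(g),\qquad\text{where }w'=\Bigl(w_1+\frac\delta b,\ w_2+\frac\delta a\Bigr).$$
Since $1/a+1/b<1$, we have $w_1'+w_2'\leq w_1+(w_2+\delta)$. Also $w_1\leq w_1'\leq w_2'\leq w_2+\delta$. By convexity, $(w_1')^r+(w_2')^r\leq w_1^r+(w_2+\delta)^r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{growth}]
The first inequality follows from Lemma \ref{lower}, since $A(\nu)\geq N\lct_x(\fra)$.

For the last one, let $w$ be a monomial valuation with $w(\fra)\geq1$. In the corresponding parameters, the conditions $\ord\Phi(x_i)\geq Nw_i$ imply $\Phi(\fra)\subset\frn^N$. Hence $\gamma_r(N)\leq\sum_i\ell(\lceil Nw_i\rceil)$.

Case (b) follows by taking $w_i=1/\ord_x(\fra)$, and case (c) follows from Lemma \ref{surface}.

Case (a) is elementary. Since $\ord$ is a valuation, our cylinder is a finite union of linear spaces $\prod_i\frn^{d_i}$, where the monomial valuation with weights $d_i$ has value at least $N$ on $\fra$. Each has codimension $\sum_i\ell(d_i)\geq N^r\mu_r(\fra)/r!$. The same argument shows that $\mu_r(\fra)$ can be computed in the given parameters. For $\fra=(x_1x_2^2)$, H\"older's inequality then gives
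$$\mu_3(\fra)=\min\{w_1^3+w_2^3\mid w_i\geq 0,\ w_1+2w_2\geq1\}=(1+2^{3/2})^{-2}=\frac{9-4\sqrt2}{49}.$$

We finally prove the rationality in case (c). In fixed parameters, the infimum of $w_1^2+w_2^2$ is the squared distance from the origin to a rational polyhedron, and so it is rational. It is therefore enough to show that finitely many systems of parameters suffice.

For irreducible $g,h\in\widehat\cO$, put $c(g,h)=(g\cdot h)/(\ord_x g\,\ord_x h)$, where $(g\cdot h)$ is the intersection number. By \cite{Plo}, we have $c(g,h)\geq\min\{c(g,g'),c(g',h)\}$ for every irreducible $g'$. If $w_1\leq w_2$, the Newton polygon of a branch gives
$$w(h)=\ord_x(h)\cdot\min\{w_2,\ w_1c(x_2,h)\}.$$

Let $h_1,\dots,h_u$ be the irreducible factors of a set of generators of $\fra$. For each $i$, choose a smooth branch $y_i$ that maximizes $c(y_i,h_i)$, with $y_i=h_i$ if $h_i$ is smooth. Given $x_2$, choose $i$ so that $c(x_2,h_i)$ is maximal. Then $c(y_i,x_2)\geq c(x_2,h_i)$, and hence $c(y_i,h_j)\geq c(x_2,h_j)$ for all $j$. Replacing $x_2$ by $y_i$, and $x_1$ by a fixed parameter transverse to $y_i$, therefore does not decrease $w(\fra)$.
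\end{proof}

\section{Contact loci in two variables}

In this section $k$ has characteristic zero, and $d$ is as in Theorem \ref{round}. Weierstrass preparation will reduce the theorem to a question about ordinary arcs on a space of polynomials.

Put $\epsilon_i=1$ for $i\leq m$ and $\epsilon_i=-1$ for $i>m$. We call $b\in\NN^{2m}$ \emph{balanced} if $\sum_i\epsilon_ib_i=0$, and we write $|b|=\sum_ib_i$. For a nonzero balanced $b$, let $M_b$ be the affine space of tuples $(F_1,\dots,F_{2m})$ of monic polynomials in $z$ with $\deg F_i=b_i$. For $Q\in k[z]$, consider the regular function
$$p(Q)=\sum_i\epsilon_i\sum_{F_i(a)=0}Q(a)$$
on $M_b$, where roots are counted with multiplicity. Note that $p(1)=0$. Put $p_j=p(z^j)$ and $\frq_J=(p_1,\dots,p_J)$. These ideals are invariant under translation of $z$. By Newton's identities, the ideal $\frq$ generated by all the $p_j$ is also generated by the coefficients of
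$$F_1\cdots F_m-F_{m+1}\cdots F_{2m}.$$

Define the linear function $u(b)=\langle b,d\rangle/\|d\|$. The Cauchy--Schwarz inequality and our assumption on $d$ give
\begin{equation}\label{u}
u(b)\leq\|b\|,\qquad 7u(b)\leq|b|.
\end{equation}

\begin{proposition}\label{power}
Let $b$ be nonzero and balanced, and let $1\leq J\leq\lceil u(b)\rceil$. Then $\frq_J$ has log canonical threshold at least $J$ at every point of $M_b$.
\end{proposition}

\begin{proof}
We use induction on $|b|$.

\emph{Step 1: points with at least two distinct roots.} Consider a point of $V(\frq_J)$ at which $\prod_iF_i$ has distinct roots $a_1,\dots,a_h$, with $h\geq2$. Let $b^{(c)}\in\NN^{2m}$ be the vector of multiplicities of $a_c$.

Moving one copy of the root $a_c$ gives a tangent vector on which $dp(Q)$ has value $\pm Q'(a_c)$. If $h\geq J$, it follows that $dp_1,\dots,dp_J$ are independent, and the threshold equals $J$.

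Suppose that $h<J$. For every $Q$ of degree at most $J$ we have
$$\sum_c\Bigl(\sum_i\epsilon_ib_i^{(c)}\Bigr)Q(a_c)=0.$$
By interpolation, each $b^{(c)}$ is balanced. The multiplication map $\prod_cM_{b^{(c)}}\to M_b$ is \'etale at the point that corresponds to this factorization. Use the variable $z-a_c$ on the factor indexed by $c$, and let $p_j^{(c)}$ be the resulting power sums. The pullback of $p(Q)$ is
$$\sum_c\sum_{j\geq1}\frac{Q^{(j)}(a_c)}{j!}\,p_j^{(c)}.$$

Since $u$ is linear, we can write $J=\sum_cJ_c$ with integers $0\leq J_c\leq\lceil u(b^{(c)})\rceil$. Give the roots in the factor indexed by $c$ the weight $1/(J_c+\frac12)$. Then $p_j^{(c)}$ is homogeneous, of weight less than $1$ if $j\leq J_c$ and greater than $1$ if $j>J_c$.

By Hermite interpolation for $Q'$, the $J$ numbers $Q^{(j)}(a_c)$ with $1\leq j\leq J_c$ can be prescribed arbitrarily with $\deg Q\leq J$. Hence each $p_j^{(c)}$ with $1\leq j\leq J_c$ is the initial form of an element of the pullback of $\frq_J$. Semicontinuity, additivity in disjoint variables and the induction hypothesis show that the threshold is at least $\sum_cJ_c=J$.

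\emph{Step 2: the remaining points.} By translation, $M_b\cong\AAA^1\times M^0$, where $M^0$ is the hyperplane on which the sum of all the roots is zero. We may work on $M^0$, where Step 1 applies at every point of $V(\frq_J)$ except the origin.

Scaling the roots gives positive integer weights $\omega_i$ to homogeneous coordinates $y_i$ of $M^0$, and $p_j$ has weight $j$. The sum of the weights is
$$S=\tfrac12(\|b\|^2+|b|)-1.$$
We claim that
\begin{equation}\label{weights}
J(J+1)\leq2S.
\end{equation}
This is the comparison of weights familiar from Vinogradov's mean value problem. If $u(b)\leq1$, then $J=1$, and the claim follows from $|b|\geq2$. If $u=u(b)>1$, then (\ref{u}) gives
$$J(J+1)\leq(u+1)(u+2)\leq u^2+7u-2\leq2S.$$

Let $\nu$ be a divisorial valuation centered at the origin of $M^0$, and put $N=\nu(\frq_J)$. We must show that $A(\nu)\geq JN$. Number the coordinates so that $\lambda=\nu(y_1)/\omega_1$ is the least of the ratios $\nu(y_i)/\omega_i$. Let $H=\{y_1=1\}$, and consider the generically finite map
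$$\pi\colon\AAA^1\times H\to M^0,\qquad(\tau,y)\mapsto(\tau^{\omega_i}y_i)_i.$$
Its Jacobian is a nonzero constant times $\tau^{S-1}$. An extension $\nu'$ of $\nu$ has a center on $\AAA^1\times H$, and
$$\nu'(\tau)=\lambda,\qquad A(\nu)=A(\nu')+(S-1)\lambda,\qquad\nu'(p_j|_H)\geq N-j\lambda\quad(j\leq J).$$

Let $J'$ be the number of $j\in\{1,\dots,J\}$ with $j\lambda<N$. The center of $\nu'$ lies over the zero locus of $p_1,\dots,p_{J'}$ in $H$. Since $\pi$ is \'etale where $\tau\neq0$, Step 1 and Lemma \ref{divisors} show that $(H,\sum_{j\leq J'}\dv p_j|_H)$ is log canonical along this locus. Its product with $(\AAA^1,\{0\})$ is log canonical there as well. Thus
$$A(\nu')\geq\lambda+\sum_{j=1}^{J'}(N-j\lambda)\geq\lambda+\sum_{j=1}^J(N-j\lambda).$$
Using (\ref{weights}), we conclude that
$$A(\nu)\geq JN+\lambda\bigl(S-\tfrac12J(J+1)\bigr)\geq JN.\qedhere$$
\end{proof}

\begin{lemma}\label{arcs}
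In the usual arc space of $M_d$,
$$\delta\|d\|\leq\codim\cont^{\geq\delta}(\frq)\leq\delta\|d\|+\sqrt{2m}\,(\|d\|+\delta).$$
\end{lemma}

\begin{proof}
Since $u(d)=\|d\|$, Proposition \ref{power} shows that $\frq$ has threshold at least $\|d\|$ everywhere. The lower bound follows from Theorem \ref{old}.

For the upper bound, put $\lambda=\delta/\|d\|$. Consider the arcs for which the coefficient of $z^{d_i-j}$ in $F_i$ has order at least $j\lambda$, for all $i$ and $j$. They form a linear space of codimension at most
$$\tfrac12\lambda(\|d\|^2+|d|)+|d|.$$
On this space $\ord p_j\geq j\lambda$. The conditions $\ord p_j\geq\delta$ therefore amount to at most
$$\sum_{j\geq1}\max\{0,\delta-j\lambda\}\leq\frac{\delta^2}{2\lambda}$$
further equations, all satisfied by the constant arc $F_i=z^{d_i}$. Add the two counts and use $|d|\leq\sqrt{2m}\,\|d\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{round}]
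Write $R=k[[s,t]]$, so that $\ell(j)=j(j+1)/2$. Let $U_h\subset R$ be the set of series of order $h$ in which $s^h$ has a nonzero coefficient. To a unit $g\in R$ and a monic polynomial $F\in k[[t]][z]$ of degree $h$, we associate
$$g\cdot t^hF(s/t)\in U_h.$$

For every $D\geq1$, this induces a bijective morphism from the variety of pairs $(g\bmod\frn^D,\ F\bmod t^D)$ onto the image of $U_h$ modulo $\frn^{h+D}$. To see this, write $g=\sum g_j$ as a sum of forms and $F=\sum t^jF^{[j]}(z)$. The part of degree $h$ determines $g_0$ and $F^{[0]}$. In degree $h+j$ with $j\geq1$, the new unknowns enter through
$$g_j\,t^hF^{[0]}(s/t)+g_0\,t^{h+j}F^{[j]}(s/t),\qquad\deg F^{[j]}<h.$$
By Euclidean division by $F^{[0]}$, every form of degree $h+j$ has a unique such expression. The construction is also compatible with products.

The connected group $\mathrm{GL}_2$, acting on $s$ and $t$, preserves each irreducible component of the contact locus in the theorem. We may therefore compute its codimension on the open set where $\Phi(x_i)\in U_{d_i}$ for all $i$. Let $(g_i,F_i)$ be the pair that corresponds to $\Phi(x_i)$. By the bijection above for $h=\sigma$ and $D=\delta$, we have $\ord\Phi(f)\geq\sigma+\delta$ if and only if
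\begin{align*}
g_1\cdots g_m&\equiv g_{m+1}\cdots g_{2m}\pmod{\frn^\delta},\\
F_1\cdots F_m&\equiv F_{m+1}\cdots F_{2m}\pmod{t^\delta}.
\end{align*}
The first condition has codimension $\ell(\delta)$ in the space of the $g_i$. The second defines $\cont^{\geq\delta}(\frq)$ in the arc space of $M_d$. The total codimension is thus
$$\sum_i\ell(d_i)+\ell(\delta)+\codim\cont^{\geq\delta}(\frq).$$
By Lemma \ref{arcs}, this equals $\frac12\|d\|^2+\frac12\delta^2+\delta\|d\|+O(\|d\|+\delta)$.
\end{proof}

\end{document}
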